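# Quantum jumps and their spikes in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benoist, Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini proved that a strongly monitored quantum system converges to a Markov jump process in the Meyer–Zheng topology. That topology erases the spikes of the trajectory, and limit theorems for the spikes have been confined to one-dimensional equations. Under the same hypotheses, and in every dimension, we prove that the whole space-time curve of the density matrix converges uniformly up to reparametrisation. The limit is the jump process decorated by an explicit Poisson process of marked Brownian excursions. Certain phases can rotate with the logarithm of the measurement strength; we show that this happens, and in that case we identify all subsequential limits. We also find the optimal rate of the Meyer–Zheng convergence.

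## 1. Setting and known results

Let $\mathcal S$ be the set of $d\times d$ density matrices, with the Hilbert–Schmidt norm. For $\alpha=0,1,2$, take a Hermitian matrix $H^{(\alpha)}$, finitely many matrices $L^{(\alpha)}_a$, and efficiencies $\eta^{(\alpha)}_a\in[0,1]$. Put
$$\mathcal L^{(\alpha)}\rho=-\mathrm i[H^{(\alpha)},\rho]+\sum_a\Big(L^{(\alpha)}_a\rho L^{(\alpha)*}_a-\tfrac12\{L^{(\alpha)*}_aL^{(\alpha)}_a,\rho\}\Big),\qquad \mathcal L_\gamma=\sum_\alpha\gamma^\alpha\mathcal L^{(\alpha)},$$
and $\mathcal H[L](\rho)=L\rho+\rho L^*-\operatorname{tr}((L+L^*)\rho)\rho$. The quantum trajectory is the $\mathcal S$-valued solution of
$$d\rho^\gamma_t=\mathcal L_\gamma\rho^\gamma_t\,dt+\sum_{\alpha,a}\gamma^{\alpha/2}\sqrt{\eta^{(\alpha)}_a}\;\mathcal H[L^{(\alpha)}_a](\rho^\gamma_t)\,dW^{\alpha,a}_t,\qquad \rho^\gamma_0=\varrho. \tag{1}$$
Throughout we make exactly the assumptions of [1].

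* **(QND)** $H^{(2)}$, all $L^{(2)}_a$ and all $L^{(1)}_a$ are diagonal in an orthonormal basis $(e_i)$.
* **(ID)** For $i\ne j$ there is $a$ with $\eta^{(2)}_a>0$ and $\operatorname{Re}(L^{(2)}_a)_{ii}\ne\operatorname{Re}(L^{(2)}_a)_{jj}$.

Write $E_{ji}=e_je_i^*$ and $E_i=E_{ii}$. Let $\Pi$ be the projection onto diagonal matrices. To an ordered pair $(i,j)$, $i\neq j$, we attach the following quantities, usually omitting the indices:
$$\ell_a=(L^{(2)}_a)_{jj}-(L^{(2)}_a)_{ii},\quad w_a=\sqrt{\eta^{(2)}_a}\,\ell_a,\quad v=2\operatorname{Re}w,\quad \kappa=\sum_a(1-\eta^{(2)}_a)|\ell_a|^2,$$
$$h=-\mathrm iH^{(1)}_{ji},\quad b_a=\sqrt{\eta^{(0)}_a}\,(L^{(0)}_a)_{ji},\quad r=\sum_a(1-\eta^{(0)}_a)|(L^{(0)}_a)_{ji}|^2 .$$
By (ID), $v\ne0$. Write $\operatorname{Im}w=\lambda v+g$ with $\lambda\in\mathbb R$ and $g\perp v$. Dot products are bilinear. We have $\mathcal L^{(2)}E_{ji}=\tau E_{ji}$, where
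$$\tau=-\tfrac12(|w|^2+\kappa)+\mathrm i\omega,\qquad\omega\in\mathbb R .$$
Let $X$ be the Markov chain with $\mathbb P(X_0=i)=\varrho_{ii}$ whose generator $T$ has off-diagonal entries
$$T_{ij}=r+|b|^2-2|h|^2\operatorname{Re}(1/\tau). \tag{2}$$

**Jumps.** The main theorem of [1], which makes [2] rigorous, says that $\rho^\gamma$ converges in law to $E_X$ for the Meyer–Zheng distance
$$\mathrm d(x,y)=\int_0^\infty(1\wedge\|x_t-y_t\|)\,e^{-t}dt .$$
Faure [3] proved an analogue for diffusions on a simplex. Faure and Rousset [4] gave a general martingale approach, which also yields convergence of finite-dimensional distributions. These modes of convergence do not see spikes. For a related model with discrete measurements, [5] bounds the distance to an auxiliary process by $O(\gamma^{-1/2}\sqrt{\log\gamma})$; see [1, §2.4].

**Spikes.** Tilloy, Bauer and Bernard [6] described spikes for two-level systems and conjectured that they occur in general. Their link with Brownian excursions is due to [7, 8]; see also [9]. The strongest diffusive result I know is that of Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini [10], who proved Hausdorff convergence of graphs for one-dimensional equations. One-dimensional models with Poisson noise are treated in [11, 12]. The proof in [10] uses scale functions, and both [1] and [10] leave the multidimensional problem open.

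## 2. Results

### The limit curve

A *curve* is a continuous map on a compact interval; we allow $[0,\infty]$. The Fréchet distance between two curves is the infimum of their uniform distance over increasing homeomorphisms of the parameter intervals. Identifying curves at distance zero gives a separable metric space. Fix $\bar t>0$, and let $\Gamma^\gamma$ be the curve $t\mapsto(t,\rho^\gamma_t)$, $0\le t\le\bar t$.

**Collapse curves.** Let $\rho^\circ$ solve (1) with $\gamma=1$ and only the terms $\alpha=2$. As $s\to\infty$, $\rho^\circ_s$ converges almost surely, and the limit is $E_i$ with probability $\varrho_{ii}$ (see [13], or Lemma 5). We call $(\rho^\circ_s)_{0\le s\le\infty}$ the *collapse curve* from $\varrho$.

**Marks.** Call the pair $(i,j)$

* *lossy* if $\kappa>0$;
* *rotating* if $\kappa=0$ and $(g,\omega)\ne(0,0)$;
* *locked* if $\kappa=0$, $g=0$ and $\omega=0$.

For each locked pair, fix a complex number $\chi_{ij}$ of modulus one. When $T_{ij}>0$ we define a law $\nu_{ij}$ on the closed unit disc.

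For a lossy pair, $\nu_{ij}$ is the point mass at $0$. Otherwise, take independent two-sided vector Brownian motions $B,B'$, and set
$$\xi_s=v\cdot B_s+\tfrac12|v|^2|s|,\qquad\psi_s=\omega s+g\cdot B_s,\qquad\Phi_s=e^{(1/2+\mathrm i\lambda)\xi_s+\mathrm i\psi_s},$$
$$A=\int_{\mathbb R}\Phi_s^{-1}(h\,ds+b\cdot dB'_s),\qquad I=\int_{\mathbb R}e^{-\xi_s}ds,\qquad N=|A|^2+rI. \tag{3}$$
The stochastic integral is a Wiener integral conditionally on $B$. Define
$$\int F\,d\nu_{ij}=\frac1{T_{ij}}\,\mathbb E\Big[\frac NI\,F\big(\Theta AN^{-1/2-\mathrm i\lambda}\big);\,N>0\Big]. \tag{4}$$
Here $\Theta=\chi_{ij}$ for a locked pair, and $\Theta$ is independent and uniform on the unit circle for a rotating pair. The proof of Proposition 8 shows that the integrals converge and that $\mathbb E[N/I]=T_{ij}$, so (4) is a probability measure.

**Excursions.** For $p\in[0,1]$ and $|c|\le1$, let
$$\Psi_{ij}(p,c)=(1-p)E_i+pE_j+zE_{ji}+\bar zE_{ij},\qquad z=c\,p^{1/2+\mathrm i\lambda}(1-p)^{1/2-\mathrm i\lambda}.$$
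Take $(p_y)_{0\le y\le\bar y}$ under Itô's measure of positive Brownian excursions, stopped on reaching $1$. Normalise this measure so that $\{\max p\ge m\}$ has mass $1/m$ for $0<m\le1$. Independently take $c\sim\nu_{ij}$ and a two-sided real Brownian motion $\beta$. Let $\mathbf n_{ij}$ be the resulting σ-finite law of the curve
$$y\mapsto\Psi_{ij}\big(p_y,\ c\,e^{\mathrm i\omega s(y)+\mathrm i|g|\beta_{s(y)}}\big),\qquad s(y)=\int_{\bar y/2}^y\frac{dy'}{|v|^2p_{y'}^2(1-p_{y'})^2}. \tag{5}$$
This curve extends continuously to the endpoints. It starts at $E_i$ and ends at $E_i$ or $E_j$.

**The curve $\Gamma$.** At time $0$, traverse a collapse curve from $\varrho$. Thereafter, while the current state is $E_i$, excursions arrive as a Poisson process of intensity
$$dt\otimes\sum_{j\ne i}T_{ij}\,\mathbf n_{ij}.$$
Each excursion is traversed with the time coordinate frozen, and its endpoint becomes the current state. Stop at time $\bar t$.

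The $\mathbf n_{ij}$-mass of excursions ending at $E_j$ is $1$, so the current state is $E_{X_t}$ with $X$ as in (2). To parametrise $\Gamma$, give the countably many excursions summable durations. The result is continuous, since only finitely many excursions exceed any given diameter.

### Statements

**Theorem 1.** *Assume (QND) and (ID). Let $\gamma\to\infty$ along any sequence on which $\gamma^{2\mathrm i\lambda_{ij}}\to\chi_{ij}$ for every locked pair. Then, for every $\varrho$ and $\bar t$, the curve $\Gamma^\gamma$ converges in law to $\Gamma$ for the Fréchet distance.*

Every sequence has such a subsequence, so this identifies all limit points. No subsequence is needed if $\lambda=0$ for all locked pairs. This holds, for instance, if all $L^{(2)}_a$ are Hermitian, or if all $\eta^{(2)}_a<1$.

In particular, each spike involves exactly two levels. Any loss of information about the pair ($\kappa>0$) makes its spikes diagonal. Otherwise the ratio $|\rho_{ji}|^2/(\rho_{ii}\rho_{jj})$ is constant along a spike, with law given by (4).

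**Corollary 2.**

1. *The main theorem of [1] holds, and the finite-dimensional distributions converge at all positive times.*
2. *Along the sequences of Theorem 1, the graph of $\rho^\gamma$ converges in law to the image of $\Gamma$ for the Hausdorff distance. The graph of $\Pi\rho^\gamma$ converges without passing to a subsequence. At positive times its limit consists of the graph of $E_X$ and segments $\{t\}\times[E_i,(1-m)E_i+mE_j]$. While $X=i$, these arrive at rate*
$$T_{ij}\big(m^{-2}\mathbf 1_{0<m<1}\,dm+\delta_1(dm)\big),$$
*and those with $m=1$ are the jumps.*
3. *There are qubit models satisfying (QND) and (ID) for which the graph of $\rho^\gamma$ does not converge in law as $\gamma\to\infty$.*

Let $\mathcal W$ be the 1-Wasserstein distance associated with $\mathrm d$, that is, the infimum of $\mathbb E\,\mathrm d$ over couplings.

**Theorem 3.** *Assume (QND) and (ID). There is $C$ such that, for all $\gamma\ge1$ and all $\varrho$,*
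$$\mathcal W(\rho^\gamma,E_X)\le C/\gamma .$$
*Moreover, with $\pi=(\varrho_{11},\dots,\varrho_{dd})(\mathrm{Id}-T)^{-1}$, every pair $(i,j)$ satisfies*
$$\liminf_{\gamma\to\infty}\gamma\,\mathcal W(\rho^\gamma,E_X)\ge|H^{(1)}_{ji}|\,|\pi_i-\pi_j|/|\tau| .$$
*So the rate $1/\gamma$ is optimal whenever $H^{(1)}$ is not diagonal.*

**Method.** We linearise the stochastic Schrödinger equation near $e_i$. An $L^2$ estimate shows that the linearisation fails with probability much smaller than that of a spike. This reduces the birth of a spike to an extreme-value problem for an affine diffusion, which we solve by the change of measure of Siegmund and Yakir [14].

The separation of different levels in Lemma 7 is akin to asymptotic independence for diagonal stochastic recurrences [15]. Conserved quantities of monitored qubits, of the kind used in Lemma 6, are studied in [16]. Affine linearisations of discrete quantum trajectories appear in [17], in a stationary setting with mean-square contraction.

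## 3. The linear equation

Put $\varepsilon=1/\gamma$, assumed small. In Sections 3–5 we use fast time, $\rho_s=\rho^\gamma_{\varepsilon^2s}$. Setting $\varepsilon=0$ in the equation for $\rho_s$ gives $\rho^\circ$. Constants do not depend on $\varepsilon$ or $\varrho$.

Replace each $L^{(\alpha)}_a$ by two channels of *level* $\alpha$:
$$\varepsilon^{1-\alpha/2}\sqrt{\eta^{(\alpha)}_a}\,L^{(\alpha)}_a\ \ (\text{observed}),\qquad\varepsilon^{1-\alpha/2}\sqrt{1-\eta^{(\alpha)}_a}\,L^{(\alpha)}_a\ \ (\text{hidden}).$$
List all these matrices as $(M_a)$. Let
$$K_\alpha=-\mathrm iH^{(\alpha)}-\tfrac12\sum_aL^{(\alpha)*}_aL^{(\alpha)}_a,\qquad K=K_2+\varepsilon K_1+\varepsilon^2K_0 .$$
Then $K+K^*+\sum M_a^*M_a=0$. Under a measure $\mathbb Q$, let $(Y_a)$ be independent Brownian motions, and solve
$$dU=KU\,ds+\sum_aM_aU\,dY_a,\qquad U_0=\mathrm{Id}.$$
Let $\hat{\mathbb E}$ denote integration over the hidden Brownian motions only, and put $\tilde\rho_s=\hat{\mathbb E}[U_s\varrho U_s^*]$.

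We use the standard linear representation [18]. The process $\operatorname{tr}\tilde\rho$ is a positive $\mathbb Q$-martingale of mean one. Under the measure $\mathbb P$ with this density process, $\rho=\tilde\rho/\operatorname{tr}\tilde\rho$ is the quantum trajectory. Its driving noises are $dW_a=dY_a-\operatorname{tr}((M_a+M_a^*)\rho)\,ds$, for observed $a$.

**Lemma 4.** *Suppose $\Delta_0$ is deterministic and*
$$d\Delta=(K\Delta+f)\,ds+\sum_a(M_a\Delta+f_a)\,dY_a,$$
*with $f,f_a$ adapted and square integrable. For every stopping time $\sigma\le S$,*
$$\mathbb E_{\mathbb Q}\|\Delta_\sigma\|^2\le2\|\Delta_0\|^2+4\Big(\int_0^S\Big\|f+\sum_aM_a^*f_a\Big\|_{L^2}ds\Big)^2+2\int_0^S\sum_a\|f_a\|_{L^2}^2\,ds .$$

*Proof.* The drift of $\|\Delta\|^2$ is $2\operatorname{Re}\langle\Delta,f+\sum M_a^*f_a\rangle+\sum\|f_a\|^2$. Let $m^2<\infty$ be the supremum of the left side over $\sigma$, and let $I_1,I_2$ be the two integrals on the right. Then $m^2\le\|\Delta_0\|^2+2mI_1+I_2$. Now use $2mI_1\le m^2/2+2I_1^2$. ∎

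Put $q(\rho)=1-\max_i\rho_{ii}$. Since $\operatorname{tr}\rho^2\le1$,
$$\|\rho-E_i\|^2\le2(1-\rho_{ii}). \tag{6}$$

**Lemma 5.** *There is $C_0$ such that, for all $s\ge s_*:=C_0\log\gamma$,*
$$\mathbb E\,q(\rho_s)\le C\varepsilon^2\log^2\gamma,\qquad\mathbb E\|\rho_s-\Pi\rho_s\|\le C\varepsilon .$$
*Also, $\rho^\circ_s$ converges almost surely, to $E_i$ with probability $\varrho_{ii}$.*

*Proof.* Let $D$ be the propagator built like $U$ from $H^{(2)}$ and the channels of levels 1 and 2 only. It is diagonal, and $\mathbb E_{\mathbb Q}\|D_s\sqrt\varrho\|^2=1$. For $\Delta=(U-D)\sqrt\varrho$, all forcing terms in Lemma 4 are $O(\varepsilon)$ in $L^2$. Hence $\mathbb E_{\mathbb Q}\|\Delta_s\|^2\le C\varepsilon^2s^2$ for $s\ge1$.

Under $|D_{jj}|^2\,\mathbb Q$, the vector $Y$ of observed level-2 noises has constant drift $(2\sqrt{\eta^{(2)}_a}\operatorname{Re}(L^{(2)}_a)_{jj})_a$. These $d$ drifts are distinct by (ID). Let $k$ index the one closest to $Y_s/s$. Gaussian tail bounds give
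$$\mathbb E\,q(\rho_s)\le\mathbb E_{\mathbb Q}\|(\mathrm{Id}-E_k)U_s\sqrt\varrho\|^2\le2\sum_j\varrho_{jj}\,\mathbb E_{\mathbb Q}\big[|D_{jj}(s)|^2;k\ne j\big]+C\varepsilon^2s^2\le Ce^{-c_0s}+C\varepsilon^2s^2 .$$
This proves the first bound at $s_*$, and the Markov property extends it to later times. For $\varepsilon=0$ it gives $\mathbb E\,q(\rho^\circ_s)\to0$. The diagonal of $\rho^\circ$ is a bounded martingale, so the last assertion follows from (6).

The second bound is proved in [1, §4.2]; here is a short proof. For $z=\rho_{ji}$,
$$dz=(\tau z+O(\varepsilon))\,ds+z(\mathsf a+\mathrm i\mathsf b)\cdot dW+O(\varepsilon)\cdot dW^0 .$$
Here $W$ collects the noises of levels 1 and 2, the vectors $\mathsf a,\mathsf b$ are real and bounded, and $2\operatorname{Re}\tau+|\mathsf b|^2\le-|v|^2/4+O(\varepsilon)$. By Itô's formula, the drift of $f=(\varepsilon^2+|z|^2)^{1/2}$ is at most
$$\frac{|z|^2}{2f}\big(2\operatorname{Re}\tau+|\mathsf b|^2\big)+\frac{|\mathsf a|^2\varepsilon^2|z|^2}{2f^3}+C\varepsilon\le-c_0f+C\varepsilon .$$
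Gronwall's lemma finishes the proof. ∎

**Normalisation at $i$.** Equation (1) is unchanged by the substitution
$$L\mapsto L-c\,\mathrm{Id},\qquad H\mapsto H+(cL^*-\bar cL)/(2\mathrm i)$$
within one level. It is also unchanged by adding real scalars to the Hamiltonians. These changes preserve (QND) and all pair parameters. So, when working near $E_i$, we assume that all $L^{(\alpha)}_a$ and $H^{(\alpha)}$ have zero $(i,i)$ entry.

With this normalisation, $K_2e_i=0$, $K_2e_j=\tau e_j$, and $K_1e_i=-\mathrm iH^{(1)}e_i$. Channels of levels 1 and 2 annihilate $e_i$.

Write $Y,\hat Y$ for the observed and hidden noises of level 2, and $Y',\hat Y'$ for those of level 0. For $\varepsilon=0$, the propagator from time $t$ to time $s$ is diagonal, with $(i,i)$ entry $1$. Its $(j,j)$ entry $V_{t,s}$ solves
$$dV=V(\tau\,ds+w\cdot dY+\hat w\cdot d\hat Y),\qquad|\hat w|^2=\kappa .$$
Solving this equation and integrating out $\hat Y$ gives
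$$\begin{aligned}Z_{t,s}&:=\hat{\mathbb E}|V_{t,s}|^2=e^{v\cdot(Y_s-Y_t)-|v|^2(s-t)/2},\\ \Phi_{t,s}&:=\hat{\mathbb E}V_{t,s}=Z_{t,s}^{1/2+\mathrm i\lambda}\,e^{(\mathrm i\omega-\kappa/2)(s-t)+\mathrm ig\cdot(Y_s-Y_t)} .\end{aligned} \tag{7}$$

**Lemma 6.** *Let $0<\delta<1$. Under $\mathbf n_{ij}$, conditioned on $\max p\ge\delta$, the part of the excursion after $p$ first reaches $\delta$ is a collapse curve from $\Psi_{ij}(\delta,c)$, with $c\sim\nu_{ij}$.*

*Proof.* By (7), the collapse curve from $\Psi_{ij}(\delta,c)$ is
$$\Psi_{ij}\big(p_s,\ c\,e^{(\mathrm i\omega-\kappa/2)s+\mathrm ig\cdot W_s}\big),\qquad dp=p(1-p)\,v\cdot dW .$$
We used $dY=dW+pv\,ds$ and $g\perp v$. The process $g\cdot W$ is independent of $p$.

By the Dambis–Dubins–Schwarz theorem, $p$ is a time change of a Brownian motion run from $\delta$ until it reaches $\{0,1\}$. The inverse clock is the integral in (5). By the Markov property of Itô's measure [19, Ch. XII], an excursion after reaching $\delta$ is the same stopped Brownian motion.

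It remains to compare the marks. For lossy and locked pairs they are constant. For rotating pairs, $\nu_{ij}$ is rotation invariant. Hence the mark in (5), evaluated at the hitting time of $\delta$, has law $\nu_{ij}$ and is independent of $(p,\beta)$. ∎

## 4. Extremes of the linearised process

Fix $i$, use the normalisation at $i$, and work under $\mathbb Q$. For each $j\ne i$, with the parameters of $(i,j)$, solve
$$d\zeta_j=(\tau\zeta_j+h)\,ds+\zeta_j(w\cdot dY+\hat w\cdot d\hat Y)+b\cdot dY'+\hat b\cdot d\hat Y',\qquad\zeta_j(0)=0. \tag{8}$$
Here $\hat b_a=\sqrt{1-\eta^{(0)}_a}\,(L^{(0)}_a)_{ji}$, so $|\hat b|^2=r$. This system does not depend on $\varepsilon$.

Put $z_j=\hat{\mathbb E}\zeta_j$ and $x_j=\hat{\mathbb E}|\zeta_j|^2\ge|z_j|^2$. Then
$$\begin{aligned}dz_j&=(\tau z_j+h)\,ds+z_j\,w\cdot dY+b\cdot dY',\\ dx_j&=\big(r+|b|^2+2\operatorname{Re}(\bar hz_j)\big)ds+x_j\,v\cdot dY+2\operatorname{Re}(\bar z_jb)\cdot dY' .\end{aligned} \tag{9}$$
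By (2),
$$x_j(s)-2\operatorname{Re}\big(\bar hz_j(s)/\tau\big)-T_{ij}s\quad\text{is a martingale.} \tag{10}$$
Since $\mathbb Ez_j(s)$ is bounded, it follows that $\mathbb Ex_j(s)\le C(1+s)$.

**Lemma 7.** *For each of the following processes, the expected supremum over $[n,n+1]$ is bounded uniformly in $n\in\mathbb N$:*

* *(a) $x_j^p$, for every $p\in[\frac12,1)$;*
* *(b) $(x_jx_k)^{p/2}$ with $j\ne k$, for some $p>1$;*
* *(c) $|z_j|^{2p}$ with $(i,j)$ lossy, for some $p>1$.*

*Proof.* Let $x_j^{[n]}$ be obtained by restarting (8) from zero at time $n$. Set $G_{-1}=1$ and
$$G_n=1+\max_j\sup_{n\le s\le n+1}\Big(\sqrt{Z^j_{n,s}}+\sqrt{x_j^{[n]}(s)}\Big).$$
The $G_n$, $n\geq0$, are identically distributed and have all moments. Linearity of (8), independence of the hidden increments, and Minkowski's inequality for $\hat{\mathbb E}$ give
$$\sqrt{x_j(s)}\le\sqrt{Z^j_{n,s}\,x_j(n)}+\sqrt{x_j^{[n]}(s)} .$$
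Iterating,
$$\sup_{[n,n+1]}\sqrt{x_j}\le2G_n\sum_{l=0}^nG_{l-1}\sqrt{Z^j_{l,n}} . \tag{11}$$
The same bound holds for $|z_j|$, with an extra factor $e^{-\kappa(n-l)/2}$ in the $l$-th term.

We have $\mathbb EZ_{0,s}^p=e^{p(p-1)|v|^2s/2}$. So $\sqrt{Z_{0,s}}$ decays exponentially in $L^{2p}$ for $p<1$. If $\kappa>0$, then $e^{-\kappa s/2}\sqrt{Z_{0,s}}$ does so for $p$ slightly above $1$.

Next, writing $v_j$ for the vector $v$ of the pair $(i,j)$,
$$\mathbb E(Z^j_{0,s}Z^k_{0,s})^{p/2}=\exp\Big(s\Big[\tfrac{p^2}8|v_j+v_k|^2-\tfrac p4\big(|v_j|^2+|v_k|^2\big)\Big]\Big).$$
At $p=1$ the bracket equals $-|v_j-v_k|^2/8$, which is negative by (ID). Thus, for $p$ slightly above $1$, independence of increments gives
$$\Big\|\sqrt{Z^j_{l,n}Z^k_{l',n}}\Big\|_{L^p}\le e^{-c_0(n-l\wedge l')}.$$
All these bounds are summable. Insert them in (11), or in the product of two copies of (11). Hölder's inequality absorbs the factors $G$ at the cost of an arbitrarily small decrease in $p$. ∎

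**Proposition 8.** *Let $u\to\infty$ with $S\asymp u^{1/4}$, and put $\sigma_j=\inf\{s:x_j(s)=u\}$.*

1. *$\mathbb Q(\sigma_j\le S)=(T_{ij}+o(1))\,S/u$.*
2. *For $k\ne j$ and fixed $y>0$, the events $\{\sigma_j\le S,\ x_k(\sigma_j)\ge yu\}$ and $\{\sigma_j\vee\sigma_k\le S\}$ have probability $o(S/u)$.*
3. *If $T_{ij}>0$, the law of $u^{-1/2-\mathrm i\lambda}z_j(\sigma_j)$ given $\sigma_j\le S$ converges to $\nu_{ij}$, taken with $\chi_{ij}=1$.*

*Proof.* We drop the index $j$ where possible.

**Part 1.** Stop (10) at $\sigma\wedge S$. By Lemma 7(a),
$$\mathbb E[x(S);\sigma>S]\le u^{1/8}\,\mathbb Ex(S)^{7/8}=o(S),\qquad\mathbb E|z(\sigma\wedge S)|\le\sqrt u\,\mathbb Q(\sigma\le S)+C .$$
Therefore
$$(u+O(\sqrt u))\,\mathbb Q(\sigma\le S)=T_{ij}\,\mathbb E[\sigma\wedge S]+o(S).$$
This first shows that $\mathbb Q(\sigma\le S)\to0$. Hence $\mathbb E[\sigma\wedge S]\sim S$, and the claim follows.

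**Part 2.** By Lemma 7(b) and a union bound,
$$\mathbb Q\Big(\sup_{s\le S}x_jx_k\ge yu^2\Big)\le C_ySu^{-p}=o(S/u).$$
This treats the first event.

Before $\sigma_k$, the drift of $x_k$ is $O(\sqrt u)$. On $\{\sigma_j\le\sigma_k\wedge S,\ x_k(\sigma_j)<yu\}$, optional stopping therefore bounds the conditional probability of $\sigma_k\le S$, given the past at $\sigma_j$, by $y+O(S/\sqrt u)$. Use Part 1, let $y\downarrow0$, and exchange $j$ and $k$.

**Part 3.** For a lossy pair, Lemma 7(c) gives $\mathbb Q(\sup_{s\le S}|z|^2\ge yu)=o(S/u)$ for every $y>0$, which proves the claim. Assume from now on that $\kappa=0$.

*Step 1: a dominating variable.* Let $A_{s,s'}$, $I_{s,s'}$, $N_{s,s'}$ be defined as in (3), with integrals over $[s,s']$. For $n\in\mathbb Z$ put
$$\Omega_n=\sup_{s,s'\in[n-1,n+2]}|\Phi_s/\Phi_{s'}|,\qquad\Omega'_n=\sup_{n\le s\le s'\le n+1}|\Phi_nA_{s,s'}| .$$
Every moment of these variables is bounded uniformly in $n$. Since $\xi_s/|s|\to|v|^2/2$ as $|s|\to\infty$, the sum $\sum_n\Omega'_n|\Phi_n|^{-1}$ is almost surely finite. So the integrals (3) converge, and $\sup N_{s,s'}<\infty$.

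Suppose $[s,s']$ contains $0$ and has length at least $1$. If it meets $[n,n+1]$, it contains a unit subinterval of $[n-1,n+2]$. Thus
$$I_{s,s'}\ge\max\big(\Omega_0^{-2},\ \Omega_n^{-2}|\Phi_n|^{-2}\big).$$
Splitting $A_{s,s'}$ over unit intervals gives
$$\frac{N_{s,s'}}{I_{s,s'}}\le r+\Big(\sum_{n\in\mathbb Z}\Omega_0\,\Omega_n\,\Omega'_n\,\big(1\wedge|\Phi_n|^{-1}\big)\Big)^2. \tag{12}$$
For $p\ge1$ we have $\mathbb E(1\wedge|\Phi_n|^{-1})^p\le\mathbb E|\Phi_n|^{-1}=e^{-|v|^2|n|/8}$. So the right side of (12) is integrable.

*Step 2: change of measure.* Since $\hat w=0$, solving (8) gives
$$z(s)=\Phi_{0,s}\int_0^s\Phi_{0,t}^{-1}(h\,dt+b\cdot dY'_t),\qquad x(s)=|z(s)|^2+r\Lambda(s),\qquad\Lambda(s)=\int_0^sZ_{t,s}\,dt .$$
Let $\mathbb Q_t$ have density process $1$ up to time $t$, and $Z_{t,s}$ afterwards. Under $\mathbb Q_t$, the process $s\mapsto Y_{t+s}-Y_t$, $s\ge-t$, has the law of $B_s+v\max(s,0)$. Hence $(z,x,\Lambda)(t+s)$ has, as a process, the law of
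$$\big(\Phi_sA_{-t,s},\ e^{\xi_s}N_{-t,s},\ e^{\xi_s}I_{-t,s}\big).$$
The time $\sigma-t$ becomes $\varsigma=\inf\{s\ge-t:e^{\xi_s}N_{-t,s}=u\}$.

Let $F$ be continuous on the unit disc. Insert the identity
$$u=\frac{x(\sigma)}{\Lambda(\sigma)}\int_0^\sigma Z_{t,\sigma}\,dt$$
and use Fubini's theorem. This yields
$$\begin{aligned}&\frac uS\,\mathbb E_{\mathbb Q}\big[F(u^{-1/2-\mathrm i\lambda}z(\sigma));\,1\le\sigma\le S\big]\\&\quad=\frac1S\int_0^S\mathbb E\Big[\frac{N_{-t,\varsigma}}{I_{-t,\varsigma}}\,F\big(e^{\mathrm i\psi_\varsigma}A_{-t,\varsigma}N_{-t,\varsigma}^{-1/2-\mathrm i\lambda}\big);\ (1-t)^+\le\varsigma\le S-t\Big]dt .\end{aligned} \tag{13}$$
The omitted event $\{\sigma<1\}$ has probability $O(u^{-2})$, because $G_0$ has all moments.

Put $t=yS$, with $y\in(0,1)$ fixed. We have $\mathbb P(\varsigma<0)=\mathbb Q(\sigma<t)\to0$. Since $\sup N_{s,s'}<\infty$, it follows that $\varsigma\to\infty$ in probability. On $\{N>0\}$ we eventually have $\varsigma\le S-t$, because $\xi$ grows linearly and $S\gg\log u$. By (12) and dominated convergence, the expectation inside the integral in (13) equals
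$$\mathbb E\Big[\frac NI\,F\big(e^{\mathrm i\psi_\varsigma}AN^{-1/2-\mathrm i\lambda}\big);\,N>0\Big]+o(1). \tag{14}$$
It is also bounded uniformly in $t$ and $u$, so limits may be integrated over $y$.

Taking $F=1$ and using Part 1 gives $\mathbb E[N/I]=T_{ij}$. For a locked pair $\psi=0$, and the proof is complete.

*Step 3: rotating pairs.* By Stone–Weierstrass, we may take $F$ to be a monomial in $c,\bar c$. By (14), it then suffices to show that
$$\mathbb E\big[Ge^{\mathrm in\psi_\varsigma};N>0\big]\to0 \tag{15}$$
for every integer $n\ne0$ and every integrable function $G$ of $(B,B')$.

Let $\mathcal G_R$ be generated by $(B_s,B'_s)_{s\le R}$, where $R>0$. For a positive $\mathcal G_R$-measurable variable $M$, set
$$\varsigma[M]=\inf\{s\ge R:\xi_s\ge\log(u/M)\}.$$
Since $g\perp v$, the processes $\psi$ and $\xi$ are independent. The Laplace transform of a Brownian passage time gives
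$$\big|\mathbb E[e^{\mathrm in\psi_{\varsigma[M]}}\mid\mathcal G_R]\big|=e^{-k_n(\log(u/M)-\xi_R)^+},\qquad k_n=\operatorname{Re}\sqrt{\frac14+\frac{n^2|g|^2-2\mathrm in\omega}{|v|^2}}-\frac12 . \tag{16}$$
As $(g,\omega)\ne(0,0)$, we have $k_n>0$. So (16) tends to zero as $u\to\infty$.

Fix $\theta>1$ and take $M=N_{-R,R}+1/R$. On $\{N>0\}$, outside an event whose probability vanishes as $R\to\infty$,
$$M/\theta\le N_{s,s'}\le\theta M\qquad\text{for all }s\le-R,\ s'\ge R .$$
If also $t\ge R$ and $\varsigma\ge R$, then $\varsigma[\theta M]\le\varsigma\le\varsigma[M/\theta]$.

By the strong Markov property, the oscillation of $\psi$ between these two stopping times is stochastically bounded by its oscillation during a passage of $\xi$ from $0$ to $2\log\theta$. This tends to zero in probability as $\theta\downarrow1$.

Now replace $\varsigma$ by $\varsigma[\theta M]$ in (15), and replace $G\mathbf 1_{N>0}$ by its conditional expectation given $\mathcal G_R$. Apply (16). Letting $u\to\infty$, then $R\to\infty$, then $\theta\downarrow1$ proves (15). ∎

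## 5. Proof of Theorem 1

Fix $0<\delta<1/(8d)$; constants may now depend on $\delta$. Put
$$S=\varepsilon^{-1/2},\qquad u=\frac{\delta}{(1-\delta)\varepsilon^2},\qquad\mu_i(f)=\frac1\delta\sum_{j\ne i}T_{ij}\int f(\Psi_{ij}(\delta,c))\,\nu_{ij}(dc).$$
Limits are taken along the sequence in the theorem.

**Lemma 9 (one block).** *For each $i$ and $\varrho$ there is a stopping time $\sigma$ with values in $[0,S]\cup\{\infty\}$, jointly measurable in $\varrho$ and the noise, with the following properties. First, $\rho_{ii}(s)\ge1-2d\delta$ whenever $s\le S$ and $s<\sigma$. Second, for every continuous $f$ on $\mathcal S$, uniformly in $\varrho$,*
$$\mathbb E_\varrho[f(\rho_\sigma);\sigma\le S]=\varepsilon^2S\,\big(\mu_i(f)+o(1)\big)+O\big(\varepsilon^{-1/4}(1-\varrho_{ii})\big). \tag{17}$$

*Proof.* Use the normalisation at $i$. Put $\zeta=\sum_{j\ne i}\zeta_je_j$ and $\phi=e_i+\varepsilon\zeta$. Let $e'$ be the unit vector $\sqrt\varrho\,e_i/\sqrt{\varrho_{ii}}$, or $e_i$ if $\varrho_{ii}=0$. Define
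$$\Delta=U\sqrt\varrho-\phi\,(e')^*,\qquad\mathfrak e_s=\hat{\mathbb E}\|\Delta_s\|^2 .$$
Then $\|\Delta_0\|^2=2-2\sqrt{\varrho_{ii}}\le2(1-\varrho_{ii})$. The process $\mathfrak e$ is continuous and adapted to the observed noises.

By (8), $\Delta$ satisfies the equation of Lemma 4. The forcing in the drift is $\varepsilon^2(K_1\zeta+K_0\phi)(e')^*$. In the noise, $f_a=0$ at level 2, and $f_a=\varepsilon M_a\zeta(e')^*$ at levels 0 and 1, where $M_a=O(\varepsilon^{1/2})$.

We have $\mathbb E_{\mathbb Q}|\zeta(s)|^2\le CS$ for $s\le S$. So for every observed stopping time $\theta\le S$,
$$\mathbb E_{\mathbb Q}\,\mathfrak e_\theta\le4(1-\varrho_{ii})+C(\varepsilon^4S^3+\varepsilon^3S^2)\le4(1-\varrho_{ii})+C\varepsilon^2 .$$
Let $\sigma'=\min_j\sigma_j$ and $\sigma''=\inf\{s:\mathfrak e_s\ge\varepsilon^{1/4}\}$. Taking $\theta=\sigma''\wedge S$ gives
$$\mathbb Q(\sigma''\le S)\le4\varepsilon^{-1/4}(1-\varrho_{ii})+C\varepsilon^{7/4}, \tag{18}$$
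and $\varepsilon^{7/4}=o(\varepsilon^2S)$. Set $\sigma=\sigma'\wedge\sigma''$ if this is at most $S$, and $\sigma=\infty$ otherwise.

The positive matrix $\tilde\rho'=\hat{\mathbb E}[\phi\phi^*]$ has entries
$$\tilde\rho'_{ii}=1,\qquad\tilde\rho'_{ji}=\varepsilon z_j,\qquad\tilde\rho'_{jj}=\varepsilon^2x_j .$$
If $\sigma>0$, then on $[0,\sigma\wedge S]$,
$$1\le\operatorname{tr}\tilde\rho'\le1+\frac{(d-1)\delta}{1-\delta},\qquad\|\tilde\rho-\tilde\rho'\|\le2\sqrt{\mathfrak e\operatorname{tr}\tilde\rho'}+\mathfrak e\le C\varepsilon^{1/8}. \tag{19}$$
This gives the bound on $\rho_{ii}$. It also shows that $\operatorname{tr}\tilde\rho_\sigma\le C$ on $\{\sigma\le S\}$; when $\sigma=0$ this trace is $1$.

Put $\tilde f(M)=\operatorname{tr}(M)\,f(M/\operatorname{tr}M)$. The left side of (17) equals $\mathbb E_{\mathbb Q}[\tilde f(\tilde\rho_\sigma);\sigma\le S]$. By (18), (19) and Proposition 8(1), we may replace it by
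$$\mathbb E_{\mathbb Q}[\tilde f(\tilde\rho'_{\sigma'});\sigma'\le S]$$
within the error allowed in (17). This quantity does not depend on $\varrho$.

By Proposition 8(2), the events $\{\sigma_j\le S\}$ are disjoint up to probability $o(S/u)$. Those with $T_{ij}=0$ are negligible. For the others, given $\sigma_j\le S$, the entries of $\tilde\rho'_{\sigma_j}$ outside the $\{i,j\}$ block tend to zero in probability, by Proposition 8(2) and positivity. The $\{i,j\}$ block is exactly
$$\frac1{1-\delta}\,\Psi_{ij}\Big(\delta,\ \gamma^{2\mathrm i\lambda}\,u^{-1/2-\mathrm i\lambda}z_j(\sigma_j)\Big).$$
By Proposition 8(3), the conditional law of the mark tends to $\nu_{ij}$. Indeed, the factor $\gamma^{2\mathrm i\lambda}$ converges for locked pairs, and for other pairs the limit law is rotation invariant. Since $S/(u(1-\delta))=\varepsilon^2S/\delta$, we obtain (17). ∎

Apply Lemma 9, with fixed $i$, to the successive blocks $[nS,(n+1)S]$, restarting from the current state each time. Let $\Sigma\le\infty$ be the first stop.

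**Lemma 10 (waiting).** *Uniformly over $\varrho$ with $\varrho_{ii}\ge1-\varepsilon$, for every $t\ge0$ and continuous $f$,*
$$\mathbb E_\varrho[f(\rho_\Sigma);\varepsilon^2\Sigma\le t]\longrightarrow\mu_i(f)\int_0^te^{-\mu_i(1)t'}dt' .$$
*Moreover $\|\rho_s-E_i\|\le2\sqrt{d\delta}$ up to time $\Sigma$.*

*Proof.* The last statement follows from Lemma 9 and (6).

Let $n_*$ be the index of the block in which the stop occurs. By (17), $\mathbb P(n_*=0)\to0$. For $n\ge1$, on $\{n_*\ge n\}$ we have $\rho_{ii}(nS)>1/2$, so $1-\rho_{ii}(nS)=q(\rho_{nS})$. By Lemma 5, the expected error term in (17) is therefore $O(\varepsilon^{7/4}\log^2\gamma)=o(\varepsilon^2S)$. Uniformly in $n\ge1$,
$$\mathbb E[f(\rho_\Sigma);n_*=n]=\varepsilon^2S\,\big(\mu_i(f)\,\mathbb P(n_*\ge n)+o(1)\big).$$
With $f=1$, this recursion gives $\mathbb P(n_*\ge n)=e^{-\mu_i(1)n\varepsilon^2S}+o(1)$, uniformly for bounded $n\varepsilon^2S$. Summing over $n$ proves the lemma. ∎

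**Lemma 11 (relaxation).** *Start $\rho$ at $\varrho_\varepsilon\to\varrho$ and $\rho^\circ$ at $\varrho$, with the same driving noises $W$. Then $\sup_{s\ge0}\|\rho_{s\wedge S}-\rho^\circ_s\|\to0$ in probability, and $\mathbb P(q(\rho_S)>\varepsilon)\to0$.*

*Proof.* The coefficients are uniformly Lipschitz on $\mathcal S$ and converge uniformly. This gives convergence on each fixed interval $[0,s_0]$.

The drift of each $\rho_{ii}$ is $O(\varepsilon)$. By optional stopping, for $y>0$,
$$\mathbb P\Big(\sup_{s_0\le s\le S}(1-\rho_{ii}(s))\ge y\ \Big|\ \mathcal F_{s_0}\Big)\le\frac{1-\rho_{ii}(s_0)+C\varepsilon S}{y}.$$
Apply this to the largest diagonal entry at time $s_0$. Since $\varepsilon S\to0$ and $\rho^\circ$ converges to one of the $E_i$, the first claim follows from (6) on letting $s_0\to\infty$. The second follows from Lemma 5. ∎

**Proof of Theorem 1.** Put $\Sigma_0=0$. Given $\Sigma_n$, let $\mathsf c_n$ be the path of $\rho$ on $[\Sigma_n,\Sigma_n+S]$, and let $i_n$ index the largest diagonal entry at its end. From time $\Sigma_n+S$, run the procedure of Lemma 10 with $i=i_n$. Call its stopping time $\Sigma_{n+1}$.

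By Lemmas 10 and 11, the strong Markov property, and induction on $n$, the list
$$\big((\varepsilon^2\Sigma_n,\mathsf c_n):\ \varepsilon^2\Sigma_n\le\bar t\big)$$
converges in law to a list $((t_n,\mathsf c_n^\circ):t_n\le\bar t)$ with the following description.

* We have $t_0=0$, and $\mathsf c^\circ_0$ is a collapse curve from $\varrho$.
* If $\mathsf c^\circ_n$ ends at $E_i$, then $t_{n+1}-t_n$ is exponential with rate $\mu_i(1)$. Independently, $\mathsf c^\circ_{n+1}$ is a collapse curve with initial law $\mu_i/\mu_i(1)$. If $\mu_i=0$, the list ends.

Almost surely this list is finite and no $t_n$ equals $\bar t$.

By Lemma 6, a list with the same law can be read off $\Gamma$. Keep the initial collapse curve and the excursions that reach height $\delta$, each from its first visit to that height.

By Skorokhod's representation theorem, we can couple $\Gamma^\gamma$ and $\Gamma$ so that, with probability tending to one, the two lists have equal length and their entries are $o(1)$ apart. Since $\varepsilon^2S\to0$, the corresponding pieces of the two space-time curves are then at Fréchet distance $o(1)$.

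On each remaining piece, both curves stay within $2\sqrt{d\delta}$ of the same $E_i$. Their time coordinates are continuous and nondecreasing, with endpoints differing by $o(1)$. So they can be reparametrised to make the time coordinates uniformly $o(1)$ apart.

Concatenating these reparametrisations shows that the Prokhorov distance between the laws of $\Gamma^\gamma$ and $\Gamma$ has upper limit at most $4\sqrt{d\delta}$. As $\delta$ is arbitrary, the theorem follows. ∎

**Proof of Corollary 2.** Fréchet convergence implies Hausdorff convergence of images. After applying $\Pi$, the law of $\Gamma$ no longer depends on the $\chi_{ij}$. This proves part 2.

Suppose the limit curve has only one point with time coordinate $t$. Then the points of the approximating curves at time $t$ converge to it. For $\Gamma$, this unique point is $(t,E_{X_t})$ for all but countably many $t$, and almost surely for each fixed $t>0$. Skorokhod's representation and dominated convergence give part 1, since $\bar t$ is arbitrary and the law of $X$ does not depend on the subsequence.

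For part 3, take $d=2$, $\varrho=E_1$, and a single operator $L^{(2)}=(\frac12+\mathrm i\lambda)E_2$ with efficiency $1$. Take $H^{(1)}=\mathrm iE_{21}-\mathrm iE_{12}$, and let all other operators vanish. Both pairs are locked, with the same $\lambda$. For the pair $(1,2)$ we have $v=h=1$ and $b=r=0$. By (4),
$$T_{12}\int c\,\nu_{12}(dc)=\chi_{12}\,\mathbb E\big[I^{-1}A|A|^{1-2\mathrm i\lambda}\big],\qquad A=\int_{\mathbb R}e^{-(1/2+\mathrm i\lambda)\xi_s}ds .$$
The integrand is continuous in $\lambda$. It is dominated by its value at $\lambda=0$, which is positive and integrable by (12). So the expectation is nonzero for small $\lambda\ne0$.

Fix such a $\lambda$. Every $\chi_{12}$ on the unit circle is then a limit of $\gamma^{2\mathrm i\lambda}$. In the image of $\Gamma$, the earliest point with $\rho_{22}=\frac12$ has $\rho_{21}=c/2$ with $c\sim\nu_{12}$. Its mean determines $\chi_{12}$, so different values of $\chi_{12}$ give different limit laws. ∎

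## 6. Proof of Theorem 3

We return to the original time and write $\rho_t=\rho^\gamma_t$. Since $\mathrm d\le1$, we may assume that $\varepsilon$ is small.

**Step 1: an approximate Dynkin formula.** Let $\mathcal R$ be the inverse of $\mathcal L^{(2)}$ on off-diagonal matrices, extended by zero on diagonal ones. By (QND), $\Pi\mathcal L^{(2)}=0$ and $\Pi\mathcal L^{(1)}\Pi=0$. Hence
$$(\Pi-\varepsilon\Pi\mathcal L^{(1)}\mathcal R)\,\mathcal L_\gamma=\mathcal B+O(\varepsilon),\qquad\mathcal B=\Pi\mathcal L^{(0)}-\Pi\mathcal L^{(1)}\mathcal R\mathcal L^{(1)} .$$
We have $(\mathcal L^{(1)}E_i)_{ji}=h$ and $(\mathcal L^{(1)}E_{ji})_{jj}=\bar h$. As in [1], this gives $(\mathcal BE_i)_{jj}=T_{ij}$ for $j\ne i$. For every stopping time $\theta\le t$, optional stopping yields
$$\mathbb E\rho_{jj}(\theta)=\varrho_{jj}+\mathbb E\int_0^\theta(\mathcal B\rho_s)_{jj}\,ds+O(\varepsilon(1+t)). \tag{20}$$

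**Step 2: a jump process close to $\rho$.** Let $\mathcal V_j=\{\rho:\rho_{jj}\ge1-\varepsilon\}$ and $\mathcal V=\bigcup_j\mathcal V_j$. Let $J_t$ be the index of the set $\mathcal V_j$ visited most recently, with $J_t=1$ before the first visit.

For small $\varepsilon$ we have $\varepsilon^2s_*\le\varepsilon$. By Lemma 5, from any initial state,
$$\mathbb P(\rho_t\notin\mathcal V)\le C\varepsilon\log^2\gamma\qquad(t\ge\varepsilon).$$
For $t\ge2\varepsilon$, the Markov property then gives
$$\mathbb P(\rho_{t-\varepsilon}\notin\mathcal V,\ \rho_t\notin\mathcal V)\le C\varepsilon^2\log^4\gamma\le C\varepsilon. \tag{21}$$
By (20), starting in $\mathcal V_i$, the probability that $\rho_{ii}$ falls to $\frac12$ within time $\varepsilon$ is $O(\varepsilon)$. Together with (21), this shows that $J_t$ indexes the largest diagonal entry of $\rho_t$ with probability $1-O(\varepsilon)$. Lemma 5 now gives
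$$\mathbb E\|\rho_t-E_{J_t}\|\le C\varepsilon\qquad(t\ge2\varepsilon). \tag{22}$$
Thus $\mathbb E\,\mathrm d(\rho,E_J)\le C\varepsilon$. It remains to show that $\mathcal W(J,X)\le C\varepsilon$, where we identify $j$ with $E_j$.

**Step 3: the first jump.** Start in $\mathcal V_i$, and let $\theta$ be the first jump time of $J$. For $j\ne i$ put $F_j(t)=\mathbb P(\theta\le t,J_\theta=j)$, and let $F=\sum_{j\neq i}F_j$. Apply (20) at $\theta\wedge t$ and use (22). This gives
$$F_j(t)=T_{ij}\int_0^t(1-F(s))\,ds+O(\varepsilon(1+t)),$$
first for $t\ge2\varepsilon$, and then for all $t$ by monotonicity.

The corresponding functions $F_j^X$, for $X$ started at $i$, solve these equations with no error. Summing over $j$, solving the scalar linear equation, and substituting back, we get
$$|F_j(t)-F_j^X(t)|\le C\varepsilon(1+t)^2. \tag{23}$$
In particular $\mathbb Ee^{-\theta}\le|T_{ii}|/(1+|T_{ii}|)+C\varepsilon\le1-c_0$ for some $c_0>0$.

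**Step 4: contraction.** Let $D\le1$ be the supremum of $\mathcal W(J,X)$ over all $i$ and all $\varrho\in\mathcal V_i$, where $X$ starts at $i$.

Fix such $i$ and $\varrho$. Let $f$ be 1-Lipschitz for $\mathrm d$ and vanish on the constant path $i$. Write $i*_tx$ for the path that equals $i$ before time $t$ and $x_{\cdot-t}$ afterwards. Put $f_j(t)=\mathbb E_jf(i*_tX)$.

The map $x\mapsto f(i*_tx)$ is $e^{-t}$-Lipschitz. So the strong Markov property of $\rho$ gives
$$\Big|\mathbb Ef(J)-\sum_j\int f_j\,dF_j\Big|\le D\,\mathbb Ee^{-\theta},\qquad\text{while}\qquad\mathbb Ef(X)=\sum_j\int f_j\,dF_j^X .$$
Since $X$ has bounded rates, $|f_j(t+y)-f_j(t)|\le Cye^{-t}$ for $y\geq0$. Also $f_j(t)\to0$ as $t\to\infty$. By (23) and integration by parts, the two sums differ by $O(\varepsilon)$. Kantorovich duality now gives $D\le(1-c_0)D+C\varepsilon$, so $D\le C\varepsilon$.

For general $\varrho$, let $\theta_0$ be the time of the first visit to $\mathcal V$. By (21), $\mathbb P(\theta_0>2\varepsilon)=O(\varepsilon)$. By (20) at $\theta_0\wedge2\varepsilon$,
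$$\mathbb P(\theta_0\le2\varepsilon,\ J_{\theta_0}=j)=\varrho_{jj}+O(\varepsilon).$$
Delaying $X$ by at most $2\varepsilon$ costs $O(\varepsilon)$ in expected distance. The strong Markov property at $\theta_0$ gives $\mathcal W(J,X)\le D+C\varepsilon$. This proves the upper bound.

**Step 5: the lower bound.** Let $\bar\rho=\int_0^\infty e^{-t}\,\mathbb E\rho_t\,dt$. It satisfies $\bar\rho-\varrho=\mathcal L_\gamma\bar\rho$, and $\bar\rho\to\operatorname{diag}(\pi)$ by the upper bound. Taking the $(j,i)$ entry of this equation and dividing by $\gamma$ gives
$$\gamma\,\tau\,\bar\rho_{ji}\longrightarrow-h(\pi_i-\pi_j).$$
Since $E_X$ is diagonal and $|\rho_{ji}|\le1$, every coupling satisfies $\mathbb E\,\mathrm d(\rho,E_X)\ge|\bar\rho_{ji}|$. This is the stated lower bound. As $\mathrm{Id}-T$ is invertible, $\pi_i\ne\pi_j$ whenever the diagonal of $\varrho$ lies outside a certain linear hyperplane. ∎
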